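\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nh}{\nabla_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\crl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\bar{\mathsf D}}
\newcommand{\Y}{\mathsf Y}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}{Lemma}
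\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Derivation of the wave-averaged quasi-geostrophic equations for inviscid flows: The feedback of strong fast waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid rotating Boussinesq equations at small Rossby number $\eps$, with fast waves of amplitude $\eps^{-1/2}$ relative to the slow flow. We prove that Sobolev solutions exist on a time interval independent of $\eps$, and that they converge to a well-posed coupled system in which the waves enter the inversion of the potential vorticity. This justifies the wave-averaged quasi-geostrophic equations of generalized Lagrangian mean theory, which to our knowledge had only been derived formally. The result holds in a channel with rigid walls when the Rossby and Froude numbers agree to leading order, and in a periodic box whenever their ratio $N$ lies in $(1/2,2)$. In the channel, the limit is a non-hydrostatic form of the model of Xie and Vanneste. Two thresholds are sharp. Weaker waves do not affect the slow flow, and for $N\notin[1/2,2]$ the uniform estimate is false. The main tool is a normal form in Lagrangian variables that loses no derivatives.

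\bigskip
\noindent{\bf Keywords:} Quasi-geostrophic approximation, singular limit, wave--mean flow interaction, generalized Lagrangian mean, normal form, potential vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let an ideal incompressible fluid rotate about the vertical axis and be stably stratified, with a linear background profile. We write $u=(v,w)\in\mathbb R^2\times\mathbb R$ for its velocity, $p$ for the pressure, $\theta$ for the buoyancy deviation, and $U=(v,w,\theta)$. Let $L$ and $V_0$ be the length and velocity scales of the slow, vortical motion, $f$ the Coriolis parameter, and $N_b$ the buoyancy frequency. The Rossby and Froude numbers are
\[
\mathrm{Ro}=\frac{V_0}{Lf},\qquad \mathrm{Fr}=\frac{V_0}{LN_b}.
\]
We work in the following regime:
\begin{itemize}
\item The rotation is fast: $\mathrm{Ro}=\eps\ll1$.
\item The stratification is comparable to it: $(\mathrm{Ro}/\mathrm{Fr})^2=N_\eps^2:=N^2+\mu\eps$, with $N>0$ and $\mu\in\mathbb R$ fixed.
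\item The waves are strong: their velocity may be as large as $\eps^{-1/2}V_0$.
\end{itemize}
In dimensionless form, the Boussinesq equations read
\begin{subequations}\label{B}
\begin{align}
\dt v+u\cdot\nabla v+\frac{v^\perp+\nh p}{\eps}&=0,\\
\dt w+u\cdot\nabla w+\frac{\dz p-\theta}{\eps}&=0,\\
\dt\theta+u\cdot\nabla\theta+\frac{N_\eps^2w}{\eps}&=0,\\
\dv u&=0.
\end{align}
\end{subequations}
With $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ and $h>0$, we treat two settings.
\begin{itemize}
\item[(C)] The channel $\Omega=\mathbb T^2\times(0,h)$, with $w|_{\partial\Omega}=0$, $\int_\Omega v=0$, and $N=1$.
\item[(P)] The periodic box $\Omega=\mathbb T^2\times(\mathbb R/2h\mathbb Z)$, with $\int_\Omega U=0$, and $\frac12<N<2$.
\end{itemize}
The conditions on the means are preserved in time. They only remove a spatially uniform oscillation, which can be restored by a change of frame. Setting (P) contains the channel flows for which $v$ extends evenly and $(w,\theta)$ oddly in $z$.

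\bigskip

Our aim is to decide when, and how, the fast waves modify the slow dynamics as $\eps\to0^+$.

For balanced data, the classical quasi-geostrophic equations were justified by Bourgeois and Beale \cite{BB}. Embid and Majda \cite{EM} allowed waves of order one in a periodic box. There the slow dynamics is unchanged, because two waves never force a slow mode resonantly; see also \cite{Bartello}. Bardos, Liu and Titi \cite{BLT} treated waves of order one in the channel, for $\mathrm{Ro}=\mathrm{Fr}$. They introduced the fast variable $\Psi$ used below, proved uniform $H^3$ bounds, and obtained a limit system along a subsequence. Its slow equation contains a resonance term, which they interpret as a fast waves correction. That term turns out to be zero (Remark \ref{rk:BLT}).

We show that a nonzero correction appears exactly at the amplitude $\eps^{-1/2}$. For such data, the energy estimates of \cite{EM,BLT} give a life span of order $\sqrt\eps$ only. We prove that the life span is of order one, identify the limit system, show that it is well posed, and obtain convergence for as long as its solution exists.

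\subsection{Wave--mean flow interaction and normal forms}

The effect of strong waves on a mean flow is the subject of the generalized Lagrangian mean theory of Andrews and McIntyre \cite{AM}. For rotating stratified fluids the theory makes two predictions. The potential vorticity is carried by the Lagrangian mean velocity, which is in geostrophic balance, and this velocity is recovered from the potential vorticity only after a quadratic wave term has been subtracted. These predictions are due to B\"uhler and McIntyre \cite{BM} for short waves. For general wave fields, see Wagner and Young \cite{WY15}, and also \cite{Salmon,GV,KVY}. Xie and Vanneste \cite{XV} obtained a closed model by coupling this inversion to the equation of Young and Ben Jelloul \cite{YBJ} for near-inertial waves. They used it to argue that such waves drain energy from ocean eddies. Second harmonics were added in \cite{WY16}.

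All these derivations are formal. The scaling $\eps^{-1/2}$, the form of the wave term, and the averaging identities of section \ref{sec:identify} come from this literature. Our contribution is the proof that they describe actual solutions.

\bigskip

The rigorous results on large waves that we know of rely on dispersion in the whole space. For viscous flows in $\mathbb R^3$, Charve \cite{Charve} allows waves growing like a negative power of $1/\eps^{-1}$; they disperse, and the limit is the usual quasi-geostrophic system. Closest to our uniform estimate is the work of Del Zotto, Melzi and Xiang \cite{DMX} on inviscid flows that depend on two space variables. For $\frac12<N<2$, $N\ne1$, and localized data on $\mathbb R^2$ of size $a$ with potential vorticity of size $a^2$, they reach times of order $a^{-2}$ by combining a normal form with dispersive decay. After rescaling, Theorem \ref{thm:uniform} gives this time scale for three-dimensional flows on compact domains, where the waves do not decay. The absence of three-wave resonances in this range of $N$ is well known \cite{SW}.

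\bigskip

In Eulerian variables, the normal form transformation \cite{Shatah} that removes the quadratic terms loses a derivative. Hunter and Ifrim \cite{HI} overcame the same difficulty for the Burgers--Hilbert equation by a near-identity change of the space variable. We use the observation of Ebin and Marsden \cite{EbM} that ideal fluid motion is a smooth ordinary differential equation in Lagrangian variables; see \cite{LWZ} for a recent use in stratified fluids. We perform the normal form on this differential equation, within the class of vector fields that are invariant under relabelling of the particles. The outcome is a singular limit problem of the type treated by Schochet \cite{Schochet}.

\subsection{Main results}

Let $\Pi$ subtract the mean over $\Omega$, let $\omega=\crl u$, and let $\Delta_N=\Delta_h+N^{-2}\dz^2$. Following \cite{BLT}, set
\[
\Phi(U)=\crl_hv+N^{-2}\dz\theta,\qquad \Psi(U)=\nh^\perp\theta+\nh w-\dz v.
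\]
Our slow variable is $\sigma=(q,H)$, where
\begin{equation}\label{slow}
q=\Pi\bigl(\crl_hv+N_\eps^{-2}(\dz\theta+\eps\,\omega\cdot\nabla\theta)\bigr),\qquad H=\theta|_{\partial\Omega}
\end{equation}
are Ertel's potential vorticity and the buoyancy on the walls. The fast variable is $G=\sqrt\eps\,\Psi(U)$. For an integer $s$, we measure $Z=(q,H,G)$ in
\[
\cZ^s=\Pi H^s(\Omega)\times H^{s+1/2}(\partial\Omega)\times H^s(\Omega)^2,
\]
with norm $\norm{\cdot}{s}$. In setting (P), everything referring to $\partial\Omega$ is omitted and $G$ has zero mean.

\begin{thm}[Uniform-in-$\eps$ estimate]\label{thm:uniform}
Assume (C) or (P), and let $s\ge2$ and $R>0$. There are $T,\eps_0,C_R>0$ such that, if $\eps\le\eps_0$ and the divergence-free initial data satisfy
\begin{equation}\label{data}
\sqrt\eps\norm{U_\ini}{H^{s+1}}+\norm{q_\ini}{H^s}+\norm{H_\ini}{H^{s+1/2}}\le R,
\end{equation}
then the solution of \eqref{B} exists on $[0,T]$ and
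\begin{equation}\label{bound}
\sup_{0\le t\le T}\bigl(\sqrt\eps\norm{U}{H^{s+1}}+\norm{q}{H^s}+\norm{H}{H^{s+1/2}}\bigr)\le C_R.
\end{equation}
\end{thm}
\begin{proof} See section \ref{sec:uniform}. \end{proof}

For fixed $\eps$, it is classical that \eqref{B} has a unique local solution in $C([0,T];H^{s+1})$, which continues while this norm is bounded \cite{KL,BLT}.

To write the limit system, let $\cB(q,H,G)$ be the divergence-free field $U$ with $\Pi\Phi(U)=q$, $\theta|_{\partial\Omega}=H$ and $\Psi(U)=G$ (Lemma \ref{lm:iso}). Condition \eqref{data} allows any data that are bounded in $H^{s+1}$, plus any wave field $\eps^{-1/2}\cB(0,0,\gamma)$ with $\gamma$ bounded in $H^s$. Put
\[
\cL G=G^\perp+(N^2-1)\nh^\perp\Delta^{-1}\dv_hG,
\]
so that $\cL G=G^\perp$ in (C). Let $\avg{\cdot}$ denote the long-time mean in the fast time $\tau$. To $(q,H,\gamma)\in\cZ^s$ we attach a linear wave $U_1$, its displacement $\xi$, and a second-order field $U_2$:
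\begin{equation}\label{profiles}
\begin{gathered}
U_1=\cB(0,0,e^{-\tau\cL}\gamma),\qquad \partial_\tau\xi=u_1,\qquad \avg\xi=0,\\
(\partial_\tau+\cL)\Psi_2=-\Psi(u_1\cdot\nabla U_1),\qquad \avg{e^{\tau\cL}\Psi_2}=0,\\
U_2=\cB\bigl(q-N^{-2}\Pi(\omega_1\cdot\nabla\theta_1),H,\Psi_2\bigr).
\end{gathered}
\end{equation}
The \emph{wave-averaged quasi-geostrophic system} is
\begin{subequations}\label{L}
\begin{gather}
\dt\sigma+\nh^\perp\psi\cdot\nh\sigma=0,\label{L1}\\
\Pi\Delta_N\psi=q-\Pi q^{\rm w},\qquad \dz\psi|_{\partial\Omega}=H,\label{L2}\\
q^{\rm w}=\avg{N^{-2}\omega_1\cdot\nabla\theta_1-\Phi(\xi\cdot\nabla U_1)},\label{L3}\\
\dt\gamma+\bigl\langle e^{\tau\cL}\bigl[\Psi(u_1\cdot\nabla U_2+u_2\cdot\nabla U_1)+\mu\nh^\perp w_1\bigr]\bigr\rangle=0.\label{L4}
\end{gather}
\end{subequations}
The classical quasi-geostrophic system is \eqref{L1}--\eqref{L2} with $q^{\rm w}=0$.

\begin{thm}[Convergence theory]\label{thm:conv}
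In (C), let $s\ge2$ and $s'=s$. In (P), let $s\ge3$ and $s'=s-1$.
\begin{enumerate}
\item[(i)] For each $Z_\ini\in\cZ^s$, system \eqref{L} has a unique local solution $(\sigma,\gamma)$ in $L^\infty(0,T;\cZ^s)\cap C([0,T];\cZ^{s'})$.
\item[(ii)] Let $[0,T]$ be any interval on which this solution exists. Let $U^\eps_\ini$ satisfy \eqref{data} with a fixed $R$, and let $Z^\eps_\ini\to Z_\ini$ in $\cZ^s$. For small $\eps$, the solution $U^\eps$ of \eqref{B} exists on $[0,T]$ and obeys a bound of the form \eqref{bound}. Moreover,
\begin{equation}\label{conv}
\bigl(\sigma^\eps,e^{t\cL/\eps}G^\eps\bigr)\to(\sigma,\gamma)\qquad\text{in }C([0,T];\cZ^{s'}).
\end{equation}
\item[(iii)] In (C), the flow maps $X^\eps$ of $u^\eps$ and $X$ of $(\nh^\perp\psi,0)$ satisfy
\[
\sup_{0\le t\le T}\norm{X^\eps-X}{H^{s+1}}\le C\bigl(\sqrt\eps+\norm{Z_\ini^\eps-Z_\ini}{s}\bigr),
\]
with $C$ independent of $\eps$.
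\end{enumerate}
\end{thm}
\begin{proof} See sections \ref{sec:identify} and \ref{sec:limit}. \end{proof}

In the channel the averages can be computed. Identify horizontal vectors with complex numbers, so that $\perp$ is multiplication by $i$. Put $\D=\partial_x-i\partial_y$, $\Db=\partial_x+i\partial_y$, $J(f,g)=f_xg_y-f_yg_x$, and
\begin{align*}
Q_0(f,g)&=2\nh f_z\cdot\nh g_z-f_{zz}\Delta_hg-g_{zz}\Delta_hf,\\
Q_2(f,g)&=2\,\D f_z\,\D g_z-f_{zz}\D^2g-g_{zz}\D^2f.
\end{align*}
These three forms are complex bilinear.

\begin{prop}\label{prop:explicit}
In (C), write $\gamma=-\Delta M$ with $M|_{\partial\Omega}=0$. Then \eqref{L3}--\eqref{L4} become
\begin{subequations}\label{X}
\begin{gather}
q^{\rm w}=\tfrac i2J(\bar M_z,M_z)+\tfrac14Q_0(M,\bar M)+\tfrac i2J(\overline{\D M},\D M),\label{X1}\\
\begin{multlined}
\dt\Delta M+\dz J(\psi,M_z)+\Db J(\psi,\D M)+\tfrac{i\mu}2\Delta_hM\\
=\tfrac i2Q_0(M,\psi)+\tfrac{3i}{16}\overline{Q_2(M,\bar\chi)},
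\end{multlined}\label{X2}\\
\Delta\chi=Q_2(M,M),\qquad\dz\chi|_{\partial\Omega}=0.\label{X3}
\end{gather}
\end{subequations}
\end{prop}
\begin{proof} See section \ref{sec:explicit}. \end{proof}

The model of Xie and Vanneste \cite[(2.7)--(2.12)]{XV}, with constant Coriolis parameter, has the same form without the second harmonic $\chi$ and without three non-hydrostatic terms. These are $\dt\Delta_hM$ and the two Jacobians containing $\D M$.

\begin{thm}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] In Theorem \ref{thm:conv}, if $\sqrt\eps\norm{U_\ini^\eps}{H^{s+1}}\to0$, then $\sigma$ solves the classical quasi-geostrophic system. In both settings there are smooth data satisfying \eqref{data} for which it does not.
\item[(ii)] In the periodic box, let $N\notin[\frac12,2]$, $\mu=0$ and $s\ge2$. There are smooth data satisfying \eqref{data} with a fixed $R$, with $Z^\eps_\ini$ convergent in $\cZ^s$, and times $t_\eps\le C\sqrt\eps\,|\log\eps|$ such that
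\[
\norm{U^\eps(t_\eps)}{H^{s+1}}\ge c/\eps.
\]
Thus \eqref{bound} fails for every $T>0$.
\end{enumerate}
\end{thm}
\begin{proof} See section \ref{sec:sharp}. \end{proof}

\begin{remark}\label{rk:BLT}
In \cite{BLT}, the equation for $\Phi$ has a quadratic source $N_1$, whose weak limit is the resonance term $N_\Phi$. Since $q$ is transported, $N_1=\eps(\dt+u\cdot\nabla)(\omega\cdot\nabla\theta)$. For solutions bounded in $H^3$, this tends to zero in distributions. Hence $N_\Phi=0$, in agreement with Theorem \ref{thm:sharp}(i).
\end{remark}

\begin{remark}
We do not treat the endpoints $N=\frac12$ and $N=2$, nor channel data without reflection symmetry when $N\ne1$. The hydrostatic regime for which \cite{XV} was designed, with waves of small vertical scale, is not covered either.
\end{remark}

Section \ref{sec:prelim} collects the linear structure and the Lagrangian calculus. The normal form is built in section \ref{sec:uniform}. Section \ref{sec:conv} contains the convergence theory, and section \ref{sec:sharp} the examples.

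\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and a reconstruction lemma}

We write $(v^x,v^y)^\perp=(-v^y,v^x)$ and $\crl_hv=\partial_xv^y-\partial_yv^x$. From now on,
\[
a=\sqrt\eps,\qquad\tau=t/\eps.
\]
Constants may depend on $s,h,N,\mu$. Let $E^r$ be the space of $U\in H^r(\Omega)^4$, not necessarily divergence free, that satisfy the boundary and mean conditions of (C) or (P).

\begin{lm}\label{lm:iso}
For $s\ge1$, the map
\[
\mathcal CU=\bigl(\dv u,\ \Pi\Phi(U),\ \theta|_{\partial\Omega},\ \Psi(U)\bigr)
\]
is an isomorphism from $E^{s+1}$ onto $\Pi H^s\times\cZ^s$.
\end{lm}
\begin{proof}
Taking $\dv_h$ and $\crl_h$ of $\Psi$ shows that a preimage of $(d,q,H,G)$ must satisfy
\[
\Delta w=\dv_hG+\dz d,\quad w|_{\partial\Omega}=0,\qquad
\Delta_N\theta=\crl_hG+\dz q,\quad\theta|_{\partial\Omega}=H.
\]
These problems determine $w,\theta\in H^{s+1}$. It remains to solve
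\begin{gather*}
\dv_hv=\alpha:=d-\dz w,\qquad\crl_hv=\beta:=q-N^{-2}\Pi\dz\theta,\\
\dz v=g:=\nh^\perp\theta+\nh w-G.
\end{gather*}
The two elliptic equations say that $\dv_hg=\dz\alpha$ and $\crl_hg=\dz\beta$. Hence the horizontal means of $\alpha$ and $\beta$ are independent of $z$, and therefore zero. The unique solution is
\[
v=\nh\Delta_h^{-1}\alpha+\nh^\perp\Delta_h^{-1}\beta+\bar v(z),
\]
where $\bar v$ is the mean-zero primitive of the horizontal mean of $g$. All first derivatives of $v$ lie in $H^s$.
\end{proof}

Thus $\cB(Z)=\mathcal C^{-1}(0,Z)$. By uniqueness,
\begin{equation}\label{geo}
\cB(q,H,0)=(\nh^\perp\psi,0,\dz\psi),\qquad\text{where}\quad\Pi\Delta_N\psi=q,\quad\dz\psi|_{\partial\Omega}=H.
\end{equation}

\subsection{The slow--fast waves structure}

Let $\cJ U=(v^\perp,-\theta,N^2w)$. Both $\Phi$ and $\Psi$ annihilate gradients $(\nabla p,0)$. For divergence-free $U\in E^{s+1}$ we have $\Delta w=\dv_h\Psi(U)$, and therefore
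\begin{equation}\label{intertwine}
\Phi(\cJ U)=0,\qquad\Psi(\cJ U)=\cL\Psi(U).
\end{equation}
By Lemma \ref{lm:iso}, the field $U_1$ in \eqref{profiles} solves the linear system
\begin{equation}\label{linear}
\partial_\tau U_1+\cJ U_1+(\nabla p_1,0)=0,\qquad\dv u_1=\Phi(U_1)=0.
\end{equation}

Now let $U$ solve \eqref{B}. By Ertel's theorem, the quantity $(\omega+\eps^{-1}e_z)\cdot\nabla(\theta+\eps^{-1}N_\eps^2z)$ is transported, and so is $q$. The trace $H$ is transported because $w=0$ on the walls. Together with \eqref{intertwine}, this gives
\begin{equation}\label{euler}
\begin{gathered}
(\dt+u\cdot\nabla)\sigma=0,\\
(\dt+u\cdot\nabla)\Psi+\eps^{-1}\cL\Psi+\mu\nh^\perp w=\cN(\nabla U).
\end{gathered}
\end{equation}
Here $\cN(\nabla U)=u\cdot\nabla\Psi(U)-\Psi(u\cdot\nabla U)$ is a quadratic form in $\nabla U$ with constant coefficients.

In (P) we have $\cL G=(\mathcal AG)^\perp$, where $\mathcal A$ is the Fourier multiplier with symbol $I+(N^2-1)k_h\otimes k_h/|k|^2$. This symbol has eigenvalues $1$ and
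\[
\nu_k^2=\frac{N^2|k_h|^2+k_z^2}{|k|^2},
\]
so the eigenvalues of $\cL$ are $\pm i\nu_k$. We measure $G$ by the equivalent norm $\norm{\mathcal A^{1/2}|\nabla|^sG}{L^2}$, for which $\cL$ is skew-adjoint. In (C), $\cL$ is skew-adjoint for the usual norm, and $\cL^2=-I$.

We let $\cL$ act on $Z=(\sigma,G)$ by $\cL Z=(0,\cL G)$. In both settings, $e^{\tau\cL}$ is a group of isometries of $\cZ^s$ with almost periodic orbits. Any three points $\lambda_1,\lambda_2,\lambda_3$ in the spectrum of $G\mapsto\cL G$ satisfy
\begin{equation}\label{nonres}
|\lambda_1|\ge\min(1,N),\qquad|\lambda_1-\lambda_2-\lambda_3|\ge2\min(1,N)-\max(1,N)>0.
\end{equation}

Finally, let $V$ be divergence free and tangent to $\partial\Omega$, and let $s\ge2$. The standard commutator estimates, with the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, give
\begin{equation}\label{transport}
|(V\cdot\nabla Z,Z)_s|\le C\bigl(\norm V{H^3}\norm Zs+\norm V{H^{s+1}}\norm Z2\bigr)\norm Zs.
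\end{equation}
In (P) they apply to $\mathcal A^{1/2}|\nabla|^s$, whose symbol is homogeneous of degree $s$ and smooth away from the origin. As usual, \eqref{transport} is applied to solutions in $C([0,T];\cZ^s)$ after regularization.

\subsection{Vector fields invariant under relabelling}

Fix $s\ge2$. Let $\mathcal X$ be the space of $H^{s+1}$ vector fields tangent to $\partial\Omega$. Let $\cO$ be a small ball around the identity map in $\id+\mathcal X$; we shrink it finitely many times without comment. Its elements are diffeomorphisms of $\overline\Omega$, and we denote by $\cD\subset\cO$ the volume-preserving ones. We use the following facts \cite{EbM,BoBr}.
\begin{itemize}
\item $\cD$ is a closed smooth submanifold of $\cO$. Its tangent space at $X$ consists of the fields $V\circ X$ with $V\in\mathcal X$ and $\dv V=0$.
\item The flow of a divergence-free $V\in C(I;\mathcal X)$ is a $C^1$ curve of volume-preserving $H^{s+1}$ diffeomorphisms.
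\item Inversion is continuous, and $(g,X)\mapsto g\circ X$ is continuous with values in $H^r$ for $g\in H^r$, $0\le r\le s+1$. The linear maps $g\mapsto g\circ X^{\pm1}$ are bounded on $H^r$, uniformly for $X\in\cO$.
\end{itemize}
By taking traces, the last statement also holds for $H^{s+1/2}(\partial\Omega)$. In particular, the map $\pi(X,Z)=Z\circ X^{-1}$ is continuous from $\cD\times\cZ^s$ to $\cZ^s$.

For $W=(X,Z)$ and a volume-preserving $Y$, write $W\circ Y=(X\circ Y,Z\circ Y)$. For fixed $Y$, this relabelling is a continuous affine map of $W$. Consider a smooth vector field $F$ on $\cO\times\cZ^s$, or on the product of $\cO$ with a ball, which is bounded on bounded sets together with each of its derivatives. We call $F$ \emph{admissible} if it is tangent to $\cD\times\cZ^s$ and
\begin{equation}\label{relabel}
F(W\circ Y)=F(W)\circ Y\qquad\text{for }W\in\cD\times\cZ^s,
\end{equation}
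whenever both sides are defined. We then write
\[
F(\id,Z)=(V_F(Z),B_F(Z))\in\mathcal X\times\cZ^s,\qquad F^\flat(Z)=-V_F(Z)\cdot\nabla Z+B_F(Z).
\]

\begin{lm}\label{lm:adm}
Let $F$ and $S$ be admissible.
\begin{enumerate}
\item[(i)] An integral curve $W$ of $F$ that starts in $\cD\times\cZ^s$ stays there, and $Z=\pi(W)$ solves $\dt Z=F^\flat(Z)$. Conversely, if $Z\in C(I;\cZ^s)$ solves this equation and $X$ is the flow of $V_F(Z)$, then $(X,Z\circ X)$ is an integral curve while $X\in\cO$. In particular, the equation has unique local solutions in $C(I;\cZ^s)$.
\item[(ii)] The field $DF\,S$ satisfies \eqref{relabel}. The bracket $[S,F]=DF\,S-DS\,F$ is admissible, and so is the pull-back of $F$ by the flow of $S$.
\item[(iii)] If $F$ and $S$ are defined for every $s$, then for smooth $Z$,
\begin{align}
V_{[S,F]}&=V_S\cdot\nabla V_F-V_F\cdot\nabla V_S+DV_F\,S^\flat-DV_S\,F^\flat,\label{br1}\\
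[S,F]^\flat&=DF^\flat S^\flat-DS^\flat F^\flat.\label{br2}
\end{align}
\end{enumerate}
\end{lm}
\begin{proof}
A smooth field that is tangent to a closed submanifold leaves it invariant. The rest of (i) follows from \eqref{relabel} and the chain rule $\dt(Z\circ X)=(\dt Z+V\cdot\nabla Z)\circ X$, where $\dt X=V\circ X$.

For (ii), differentiate \eqref{relabel} along the tangent vector $S(W)$. Since relabelling is affine, this gives \eqref{relabel} for $DF\,S$. By uniqueness of integral curves, the flow of $S$ commutes with relabelling on $\cD\times\cZ^s$, so the pull-back satisfies \eqref{relabel} too. Brackets and pull-backs of tangent fields are tangent.

For (iii), take $W=(\id,Z)$ in \eqref{relabel}, let $Y$ run along the flow of the fixed field $V_S(Z)$, and differentiate. This gives
\[
D_XF\,V_S+D_ZF\,(V_S\cdot\nabla Z)=V_S\cdot\nabla F.
\]
Hence $DF\,S=V_S\cdot\nabla F+D_ZF\,S^\flat$ at $(\id,Z)$. This proves \eqref{br1}, and also
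\[
B_{[S,F]}=V_S\cdot\nabla B_F-V_F\cdot\nabla B_S+DB_F\,S^\flat-DB_S\,F^\flat.
\]
On the other hand,
\[
DF^\flat S^\flat=-(DV_F\,S^\flat)\cdot\nabla Z+V_F\cdot\nabla(V_S\cdot\nabla Z-B_S)+DB_F\,S^\flat.
\]
Antisymmetrizing in $F$ and $S$ gives \eqref{br2}.
\end{proof}

\section{Uniform-in-$\eps$ estimates with strong fast waves}\label{sec:uniform}

We write \eqref{B} as an admissible vector field, remove its terms of order $a$, and then perform an energy estimate.

\subsection*{The Lagrangian system}

For $X\in\cO$, let $\nabla^X=(\nabla X)^{-\top}\nabla$, so that $\nabla^X(g\circ X)=(\nabla g)\circ X$. A superscript $X$ on an operator means that $\nabla$ is replaced by $\nabla^X$. Given $(X,q,H,G)$, we look for $\tilde U\in E^{s+1}$ such that
\begin{equation}\label{implicit}
\begin{gathered}
\Pi\dv^X\tilde u=0,\qquad\tilde\theta|_{\partial\Omega}=aH,\qquad\Psi^X(\tilde U)=G,\\
\Pi\Bigl(\crl^X_h\tilde v+\frac{\dz^X\tilde\theta+a\crl^X\tilde u\cdot\nabla^X\tilde\theta}{N^2+\mu a^2}\Bigr)=aq.
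\end{gathered}
\end{equation}
In (P), we also apply $\Pi$ to every $G$-component, here and below. This has no effect when $X\in\cD$.

Since $H^s$ is an algebra, \eqref{implicit} depends smoothly on $X$. At $a=0$ it is a linear system, and its operator is close to $\mathcal C$, hence invertible uniformly on $\cO$. Let $\norm Zs\le R$ and $|a|\le a_0(R)$. By the contraction principle, \eqref{implicit} has exactly one solution $\cU^a(X,Z)$ with $|a|\,\norm{\cU^a}{H^{s+1}}\le c$, and this solution has norm at most $CR$. It is smooth in $(a,X,Z)$, with bounded derivatives. Its Taylor coefficients at $a=0$ are polynomials in $Z$, and $\cU^0$ is a linear function of $G$ that does not involve $\sigma$. By uniqueness, $\cU^a$ satisfies \eqref{relabel}. At the identity,
\begin{equation}\label{expand}
\begin{gathered}
\cU^a(\id,Z)=U_1+aU_2'+O(a^2),\\
U_1=\cB(0,0,G),\qquad U_2'=\cB\bigl(q-N^{-2}\Pi(\omega_1\cdot\nabla\theta_1),H,0\bigr).
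\end{gathered}
\end{equation}

Comparing \eqref{implicit} with \eqref{slow}, we see that data obeying \eqref{data} satisfy $aU=\cU^a(\id,Z)$ for small $a$. By continuity in time, this identity persists while $Z$ stays in a fixed ball. It is therefore enough to bound $\norm Zs$. Conversely, every $Z_\ini$ is attained by the data $a^{-1}\cU^a(\id,Z_\ini)$.

Let $\tilde u^a$ and $\tilde w^a$ be the velocity and the vertical velocity of $\cU^a$, and set
\[
\cL_XG=G^\perp+(N^2-1)(\nh^X)^\perp\tilde w^0(X,G).
\]
For $X\in\cD$ we have $\cL_X(G\circ X)=(\cL G)\circ X$. In the fast time, \eqref{euler} reads $\partial_\tau Z=(F^a)^\flat(Z)$. Here $F^a$ is the admissible field whose $(X,\sigma,G)$-components are
\[
F^a=\Bigl(a\tilde u^a,\ 0,\ -\cL_XG+a\cN(\nabla^X\cU^a)-a^2\mu(\nh^X)^\perp\tilde w^a\Bigr).
\]
We expand $F^a=F_0+aF_1+a^2F_2+O(a^3)$. The coefficients are admissible and polynomial in $Z$, and
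\[
F_0=(0,0,-\cL_XG),\qquad F_1=\bigl(\tilde u^0,0,\cN(\nabla^X\cU^0)\bigr).
\]

\subsection*{The normal form}

\begin{lm}\label{lm:hom}
There is an admissible field $S=(\Xi_XG,\,0,\,\beta_X(G,G))$, with $\Xi_X$ linear and $\beta_X$ symmetric bilinear, such that $[S,F_0]=-F_1$.
\end{lm}
\begin{proof}
By \eqref{nonres}, $\cL_X$ is invertible for $X\in\cO$. The $X$-component of the equation is solved by
\[
\Xi_XG=-\tilde u^0(X,\cL_X^{-1}G),
\]
and the field $(\Xi_XG,0,0)$ is admissible. The $G$-component reads
\begin{equation}\label{hom}
\cL_X\beta_X(G,G)-2\beta_X(\cL_XG,G)=\cN(\nabla^X\cU^0)-\bigl(D_X\cL_X[\Xi_XG]\bigr)G.
\end{equation}
The right-hand side is a bounded quadratic map from $H^s$ to $H^s$, and it is smooth in $X$. It satisfies \eqref{relabel}, by Lemma \ref{lm:adm}(ii).

On the Banach space of bounded bilinear maps $H^s\times H^s\to H^s$, consider
\[
\mathfrak h_X\beta=\cL_X\beta(\cdot,\cdot)-\beta(\cL_X\cdot,\cdot)-\beta(\cdot,\cL_X\cdot).
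\]
The three operators on the right commute, and each has its spectrum in that of $\cL_X$. The spectrum of a sum of commuting bounded operators lies in the sum of their spectra. Hence $\mathfrak h_{\id}$ is invertible, by \eqref{nonres}. So is $\mathfrak h_X$ for $X\in\cO$, with an inverse that is smooth in $X$. This gives a unique symmetric solution $\beta_X$ of \eqref{hom}. For $X\in\cD$, relabelling conjugates $\mathfrak h_X$ to $\mathfrak h_\id$, so uniqueness gives \eqref{relabel} for $S$.
\end{proof}

The same spectral argument gives uniqueness among bilinear maps $H^r\times H^r\to H^s$ for $r\ge s$. Thus the fields constructed for different values of $s$ agree.

Let $\phi_a$ be the time-$a$ flow of $S$, and let $\phi_a^*F=(D\phi_a)^{-1}F(\phi_a)$ denote the pull-back. We have $\frac d{da}\phi_a^*F=\phi_a^*[S,F]$. Taylor's formula and Lemma \ref{lm:hom} give
\begin{equation}\label{NF}
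\phi_a^*F^a=F_0+a^2K+a^3\mathcal R^a,\qquad K=F_2+\tfrac12[S,F_1].
\end{equation}
Both $K$ and $\mathcal R^a$ are admissible. The field $K$ is polynomial in $Z$, and $\mathcal R^a$ is bounded by $C_R$ for $\norm Zs\le R$ and $a\le a_0(R)$.

Let $\cT_a$ be the time-$a$ map of the equation $\dt Z=S^\flat(Z)$. By Lemma \ref{lm:adm}(i), $\cT_a\circ\pi=\pi\circ\phi_a$. Since $\phi_{\pm a}$ moves points by $O(a)$ and $S^\flat$ takes values in $\cZ^{s-1}$, we have
\begin{equation}\label{Ta}
\norm{\cT_{\pm a}Z}s\le C_0(\norm Zs+1),\qquad\norm{\cT_{\pm a}Z-Z}{s-1}\le C_Ra
\end{equation}
for $\norm Zs\le R$ and $a\le a_0(R)$. The constant $C_0$ does not depend on $R$.

Suppose that a solution of \eqref{B} satisfies $\norm{Z(t)}s\le R$ on some interval. Near any given time, lift it to an integral curve $W$ of $F^a$ with $X=\id$ at that time. Then $\phi_{-a}(W)$ is an integral curve of \eqref{NF}. Therefore $Z^\sharp=\cT_{-a}Z$ satisfies, on the whole interval,
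\begin{equation}\label{sharp}
\dt Z^\sharp+\eps^{-1}\cL Z^\sharp=K^\flat(Z^\sharp)+a(\mathcal R^a)^\flat(Z^\sharp).
\end{equation}
The transporting velocity in \eqref{sharp} is bounded in $H^{s+1}$, whereas $u$ is of size $a^{-1}$.

\subsection*{Closing the estimates}

Since $\cL$ is skew-adjoint, \eqref{transport} and \eqref{sharp} give
\[
\frac d{dt}\norm{Z^\sharp}s\le P(\norm{Z^\sharp}s)+C_Ra,
\]
where $P$ is a fixed polynomial with positive coefficients. By \eqref{data}, $\norm{Z_\ini}s\le R_0$ for some $R_0$ independent of $\eps$. Put
\[
R_1=C_0(R_0+1),\qquad R_2=C_0(2R_1+1)+1,\qquad T=\frac{R_1}{P(2R_1)+1}.
\]
Take $a\le a_0(R_2)$ with $C_{R_2}a\le1$. As long as $t\le T$ and $\norm Zs\le R_2$, we obtain $\norm{Z^\sharp}s\le2R_1$. Then \eqref{Ta} gives $\norm Zs\le R_2-1$. By continuity, this bound holds and the solution continues up to time $T$. Theorem \ref{thm:uniform} is proved.

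\section{Convergence theory}\label{sec:conv}

\subsection{Part 1, the averaged system}\label{sec:identify}

For an admissible field $F$, put $F_\tau(Z)=e^{\tau\cL}F^\flat(e^{-\tau\cL}Z)$. The map $K^\flat:\cZ^s\to\cZ^{s-1}$ is a continuous polynomial. Hence $\tau\mapsto K_\tau(Z)$ is almost periodic, and its mean is again a continuous polynomial in $Z$.

\begin{lm}\label{lm:identify}
System \eqref{L} is the equation $\dt Z=\avg{K_\tau(Z)}$ for $Z=(\sigma,\gamma)$. Moreover, $\avg{V_K(e^{-\tau\cL}Z)}=(\nh^\perp\psi,0)$.
\end{lm}
\begin{proof}
By density, we may assume that $Z$ is smooth.

\emph{The wave equation.} Lemma \ref{lm:hom} and \eqref{br2} give $\partial_\tau S_\tau=F_{1,\tau}$. At the point $e^{-\tau\cL}Z$, expansion \eqref{expand} gives
\begin{align*}
F_1^\flat&=-\bigl(u_1\cdot\nabla\sigma,\ \Psi(u_1\cdot\nabla U_1)\bigr),\\
F_2^\flat&=-\bigl(u_2'\cdot\nabla\sigma,\ \Psi(u_1\cdot\nabla U_2'+u_2'\cdot\nabla U_1)+\mu\nh^\perp w_1\bigr).
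\end{align*}
At the same point, $V_S=\xi$ and $S^\flat=(-\xi\cdot\nabla\sigma,\Psi_2)$. Indeed, the $G$-component of $S^\flat$ solves the equation for $\Psi_2$ in \eqref{profiles}. It is quadratic in $e^{-\tau\cL}\gamma$, so it satisfies the mean condition by \eqref{nonres}. In particular, $\Psi_2$ is well defined.

The function $DF_{1,\tau}S_\tau+DS_\tau F_{1,\tau}=\partial_\tau(DS_\tau\,S_\tau)$ has zero mean. Thus \eqref{br2} gives
\[
\avg{K_\tau}=\avg{F_{2,\tau}+DF_{1,\tau}S_\tau}.
\]
Since $U_2=U_2'+\cB(0,0,\Psi_2)$, the $G$-component of this identity yields \eqref{L4}.

\emph{The mean velocity.} The $\sigma$-component of $K$ is zero, so $\sigma$ is transported by $\avg{V_K}$. Let $b(G)$ be the velocity part of $\cB(0,0,G)$. By \eqref{br1},
\[
V_{[S,F_1]}=\xi\cdot\nabla u_1-u_1\cdot\nabla\xi+b(\Psi_2)+b\bigl(\cL^{-1}(\partial_\tau+\cL)\Psi_2\bigr).
\]
Also $\avg{u_1\cdot\nabla\xi}=-\avg{\xi\cdot\nabla u_1}$. Hence $\avg{V_K}$ is the velocity part of the Lagrangian mean
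\[
U^L=\avg{U_2}+U^S,\qquad U^S=\avg{\xi\cdot\nabla U_1}.
\]
The Stokes drift $u^S=\frac12\avg{\xi\cdot\nabla u_1-u_1\cdot\nabla\xi}$ is divergence free. Moreover, $U^S$ has zero spatial mean, and $w^S=\theta^S=0$ on the walls.

\emph{Geostrophic balance.} The following argument is the one in \cite{WY15,KVY}. By \eqref{linear},
\[
\avg{u_1\cdot\nabla U_1}=-\avg{\xi\cdot\nabla\partial_\tau U_1}=\cJ U^S+\bigl(\avg{\xi\cdot\nabla\nabla p_1},0\bigr).
\]
Since $\theta_1=-N^2\xi^z$, we have $\nabla p_1=-\mathcal M\xi$, where
\[
\mathcal M\xi=\partial_\tau^2\xi+e_z\times\partial_\tau\xi+N^2\xi^ze_z.
\]
The operator $\mathcal M$ is symmetric for the pairing $\avg{\xi\cdot\xi'}$. Therefore
\[
\avg{\xi\cdot\nabla\partial_jp_1}=-\avg{\xi\cdot\mathcal M\partial_j\xi}=-\tfrac12\partial_j\avg{\xi\cdot\mathcal M\xi},
\]
and the pressure term is a gradient. Averaging the equation for $\Psi_2$ and using \eqref{intertwine}, we find $\cL\avg{\Psi_2}=-\cL\Psi(U^S)$. Thus $\Psi(U^L)=0$. We also have $\Pi\Phi(U^L)=q-\Pi q^{\rm w}$ and $\theta^L|_{\partial\Omega}=H$. By \eqref{geo}, $U^L=(\nh^\perp\psi,0,\dz\psi)$, with $\psi$ as in \eqref{L2}.
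\end{proof}

\subsection{Part 2, passage to the limit}\label{sec:limit}

\subsubsection*{The channel}

Here $\cL_X=\cL$ for every $X$. The flow $e^{\tau F_0}$ just rotates $G$, with period $2\pi$. Let $\hat K_\tau=(e^{\tau F_0})^*K$ and $\bar K=\avg{\hat K_\tau}$. The field $\bar K$ is admissible, and $\bar K^\flat=\avg{K_\tau}$. Part (i) of Theorem \ref{thm:conv} now follows from Lemmas \ref{lm:adm}(i) and \ref{lm:identify}.

Let $\bar W$ and $W^\eps$ be the Lagrangian lifts of $(\sigma,\gamma)$ and $Z^\eps$. Their first components are $X$ and $X^\eps$. By \eqref{NF}, the curve $\hat W=e^{-tF_0/\eps}\phi_{-a}(W^\eps)$ satisfies
\[
\dt\hat W=\hat K_{t/\eps}(\hat W)+O(a)
\]
while it stays near $\bar W$ and $X$ stays well inside $\cO$. The primitive $I_\tau=\int_0^\tau(\hat K_{\tau'}-\bar K)\,d\tau'$ is periodic in $\tau$. It is therefore bounded, together with its derivative in $W$, and
\[
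\dt\bigl(\hat W-\eps I_{t/\eps}(\hat W)\bigr)=\bar K(\hat W)+O(a).
\]
We compare this with $\dt\bar W=\bar K(\bar W)$ by Gronwall's inequality. Since $\phi_{-a}$ moves points by $O(a)$, we obtain
\begin{equation}\label{lagrate}
\norm{e^{-tF_0/\eps}W^\eps-\bar W}{H^{s+1}\times\cZ^s}\le C\bigl(a+\norm{Z^\eps_\ini-Z_\ini}s\bigr).
\end{equation}
This holds on an interval $[0,t_*]$ whose length depends only on $\sup_{[0,T]}\norm{(\sigma,\gamma)}s$. In particular $Z^\eps$ stays bounded, so $U^\eps$ exists on that interval.

At time $t_*$, relabel both curves by the same map $X(t_*)^{-1}$. This brings the limit flow back to the identity, preserves the equations, and changes distances by a bounded factor. After finitely many such steps, \eqref{lagrate} holds on $[0,T]$. This proves (iii). Part (ii) follows because $\pi$ is continuous and the limit curve is compact.

\subsubsection*{The periodic box}

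Now $s-1\ge2$, so $V_K:\cZ^{s-1}\to H^s$ and $B_K:\cZ^{s-1}\to\cZ^{s-1}$ are continuous polynomials. They vanish at $0$ and commute with translations. Hence $\partial_jV_K(Z)=DV_K(Z)\partial_jZ$, and likewise for $B_K$. It follows that
\[
\norm{V_K(Z)}{H^{s+1}}+\norm{B_K(Z)}s\le C(\norm Z{s-1})\norm Zs.
\]
By \eqref{transport}, we deduce
\begin{align}
(K^\flat(Z),Z)_s&\le C(\norm Z{s-1})\norm Zs^2,\label{tame}\\
(K^\flat(Z)-K^\flat(Z'),Z-Z')_{s-1}&\le C(\norm Zs,\norm{Z'}s)\norm{Z-Z'}{s-1}^2.\label{lip}
\end{align}
For \eqref{lip}, split the difference of the transport terms into $V_K(Z)\cdot\nabla(Z-Z')$ and $(V_K(Z)-V_K(Z'))\cdot\nabla Z'$. Since $e^{\tau\cL}$ is an isometry, \eqref{lip} also holds for $K_\tau$ and for its mean. Solutions of \eqref{L} in $L^\infty(0,T;\cZ^s)$ are therefore unique.

By \eqref{sharp}, the filtered solution $\hat Z^\eps=e^{t\cL/\eps}\cT_{-a}Z^\eps$ satisfies
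\[
\dt\hat Z^\eps=K_{t/\eps}(\hat Z^\eps)+O(a)\qquad\text{in }\cZ^{s-1}
\]
on any interval where it is bounded in $\cZ^s$. By the Arzel\`a--Ascoli theorem, a subsequence converges there, uniformly in $\cZ^{s-1}$, to some $\hat Z$ that is bounded in $\cZ^s$. The maps $K_\tau:\cZ^{s-1}\to\cZ^{s-2}$ are Lipschitz on bounded sets, uniformly in $\tau$. Approximating $\hat Z$ by step functions, we get
\[
\int_0^tK_{t'/\eps}(\hat Z^\eps(t'))\,dt'\to\int_0^t\avg{K_\tau(\hat Z(t'))}\,dt'\qquad\text{in }\cZ^{s-2}.
\]
Thus $\hat Z$ solves \eqref{L} with data $Z_\ini$. On the interval given by Theorem \ref{thm:uniform}, this proves existence, and completes part (i).

For (ii), let $A=1+\sup_{[0,T]}\norm{(\sigma,\gamma)}{s-1}$. While $t\le T$ and $\norm{\hat Z^\eps}{s-1}\le A$, estimate \eqref{tame} and Gronwall's inequality bound $\norm{\hat Z^\eps}s$ in terms of $A$, $R$ and $T$. The remainder in \eqref{sharp} is absorbed for small $a$, by the continuity argument that closed section \ref{sec:uniform}. So the solution exists and is uniformly bounded up to the first time $T_\eps$ at which either $t=T$ or $\norm{\hat Z^\eps}{s-1}=A$. Apply the compactness argument to $\hat Z^\eps(\min(t,T_\eps))$. By uniqueness,
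\[
\sup_{0\le t\le T_\eps}\norm{\hat Z^\eps-(\sigma,\gamma)}{s-1}\to0.
\]
Hence $T_\eps=T$ for small $\eps$, and \eqref{conv} follows from \eqref{Ta}. Theorem \ref{thm:conv} is proved.

\subsection{Part 3, the limit system in the channel}\label{sec:explicit}

We prove Proposition \ref{prop:explicit}. Regard $U$ as the pair $(v,\zeta)\in\mathbb C^2$, where $\zeta=w+i\theta$. Since $N=1$,
\[
\Psi(U)=\Db\zeta-v_z,\qquad\Lambda(U):=\dv u+i\Phi(U)=\D v+\zeta_z,
\]
and both operators are complex linear. By Lemma \ref{lm:iso}, $U_1=e^{-i\tau}A$ with $A=(M_z,-\D M)$. In terms of the complex vector field $\Y=M_z\D-(\D M)\dz$, we have
\begin{gather*}
u_1\cdot\nabla=\re(e^{-i\tau}\Y),\qquad\xi\cdot\nabla=\re(ie^{-i\tau}\Y),\qquad\theta_1=\re(ie^{-i\tau}\D M),\\
\omega_1\cdot\nabla=\re\bigl(e^{-i\tau}\bigl[iM_{zz}\D+J(\D M,\cdot)-i(\D M_z)\dz\bigr]\bigr).
\end{gather*}
For a complex function $P$, write $dP=(\Db P,P_z)$. Then $\Psi(dP)=0$ and $\Lambda(dP)=\Delta P$. Since also $\Lambda(A)=0$, the Leibniz rule gives
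\begin{equation}\label{leibniz}
\begin{aligned}
\Lambda(\Y A)&=Q_2(M,M),&\qquad\Lambda(\bar\Y A)&=Q_0(M,\bar M),\\
\Psi(\Y\,dP)&=Q_0(M,P),&\Psi(\bar\Y\,dP)&=\overline{Q_2(M,\bar P)}.
\end{aligned}
\end{equation}
Using in addition $|\D g|^2=|\nh g|^2-iJ(\bar g,g)$, we find
\begin{align*}
\Lambda(\xi\cdot\nabla U_1)&=\tfrac i2e^{-2i\tau}Q_2(M,M)-\tfrac i2Q_0(M,\bar M),\\
\omega_1\cdot\nabla\theta_1&=\tfrac14\re\bigl(e^{-2i\tau}Q_2(M,M)\bigr)-\tfrac14Q_0(M,\bar M)\\
&\qquad+\tfrac i2J(\bar M_z,M_z)+\tfrac i2J(\overline{\D M},\D M).
\end{align*}
Taking means gives \eqref{X1}.

Next, $(\partial_\tau+i)(\xi\cdot\nabla U_1)=u_1\cdot\nabla U_1$, and $\xi\cdot\nabla U_1$ has only even harmonics. Hence $\Psi_2=-\Psi(\xi\cdot\nabla U_1)$. The field $\tilde U_2=U_2+\xi\cdot\nabla U_1$ therefore satisfies $\Psi(\tilde U_2)=0$ and $\tilde\zeta_2|_{\partial\Omega}=iH$. Up to an imaginary term that is constant in space,
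\[
\Lambda(\tilde U_2)=i(q-q^{\rm w})+\tfrac{3i}8e^{-2i\tau}Q_2(M,M)-\tfrac i8e^{2i\tau}\overline{Q_2(M,M)}.
\]
Integration by parts shows that $\int_\Omega Q_2(M,M)=0$, so \eqref{X3} is solvable. Lemma \ref{lm:iso} now gives
\[
\tilde U_2=dP,\qquad P=i\psi+\tfrac{3i}8e^{-2i\tau}\chi-\tfrac i8e^{2i\tau}\bar\chi.
\]

Insert $U_2=\tilde U_2-\xi\cdot\nabla U_1$ in \eqref{L4}. The terms containing $\xi$ drop out, because
\[
u_1\cdot\nabla(\xi\cdot\nabla A)+(\xi\cdot\nabla u_1)\cdot\nabla A
=\partial_\tau\Bigl[(\xi\cdot\nabla\xi)\cdot\nabla A+\tfrac12\,\xi\otimes\xi:\nabla^2A\Bigr]
\]
has zero mean. By \eqref{leibniz}, the remaining terms are
\begin{align*}
\avg{e^{i\tau}\Psi(\tilde u_2\cdot\nabla U_1)}&=\Psi(J(\psi,A))=-\Db J(\psi,\D M)-\dz J(\psi,M_z),\\
\avg{e^{i\tau}\Psi(u_1\cdot\nabla\tilde U_2)}&=\tfrac i2Q_0(M,\psi)+\tfrac{3i}{16}\overline{Q_2(M,\bar\chi)},\\
\avg{e^{i\tau}\mu\nh^\perp w_1}&=-\tfrac{i\mu}2\Delta_hM.
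\end{align*}
Since $\gamma=-\Delta M$, this is \eqref{X2}.

\section{Sharpness of the two thresholds}\label{sec:sharp}

\subsection{The amplitude}

If $\sqrt\eps\,U_\ini^\eps\to0$, then $\gamma_\ini=0$. The $G$-component of $K$ vanishes when $G=0$, so $\gamma\equiv0$ by Gronwall's inequality. Thus $q^{\rm w}=0$, and $\sigma$ solves the classical system.

For the second claim, let $k=2\pi$, $m=\pi/h$, $\nu^2=(N^2k^2+m^2)/(k^2+m^2)$, and $M=\sin ky\,\sin mz$. In both settings, the standing wave
\[
U_1=\bigl(M_z\cos\nu\tau,\ -\nu M_z\sin\nu\tau,\ \nu M_y\sin\nu\tau,\ N^2M_y\cos\nu\tau\bigr)
\]
solves \eqref{linear}, with $w_1=\theta_1=0$ at $z=0,h$. On functions independent of $x$, we have $\xi\cdot\nabla=\cos\nu\tau\,(M_z\partial_y-M_y\dz)$. With $\delta=M_{yy}M_{zz}-M_{yz}^2$, it follows that
\[
N^{-2}\omega_1\cdot\nabla\theta_1=\delta\cos^2\nu\tau,\qquad\Phi(\xi\cdot\nabla U_1)=2\delta\cos^2\nu\tau.
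\]
Therefore
\[
q^{\rm w}=-\frac\delta2=\frac{k^2m^2}4(\cos2ky+\cos2mz).
\]
Take $\gamma_\ini=\Psi(U_1(0))$, $q_\ini=\cos kx$ and $H_\ini=0$. This $\sigma_\ini$ is a steady state of the classical system. For \eqref{L}, however, we have at $t=0$
\[
\psi=-\frac{\cos kx}{k^2}+\frac{m^2}{16}\cos2ky+\frac{N^2k^2}{16}\cos2mz,\qquad
\dt q=\frac{k^2m^2}8\sin kx\,\sin2ky\not\equiv0.
\]
The waves drive a jet of order one, and the jet advects the potential vorticity. This proves Theorem \ref{thm:sharp}(i).

\subsection{The range of $N$}

The mechanism behind Theorem \ref{thm:sharp}(ii) is the parametric subharmonic instability \cite{McB}. We detect it by the short-wave method of \cite{FV,LH}.

Replace $U(t)$ by $\eps U(\eps\tau)$ and $\theta$ by $\theta/N$. System \eqref{B} becomes
\[
\partial_\tau U+u\cdot\nabla U+\cJ U+(\nabla p,0)=0,\qquad\dv u=0,
\]
where now $\cJ U=(v^\perp,-N\theta,Nw)$ is skew-symmetric. Let
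\[
U_0=a\re\bigl(r_0e^{i(\kappa\,n\cdot\vec x-2\nu\tau)}\bigr),
\]
with
\begin{align*}
&n=e_x,&&\kappa=2\pi,&&2\nu=N,&&r_0=(0,0,1,-i)&&\text{if }N>2,\\
&n=e_z,&&\kappa=\pi/h,&&2\nu=1,&&r_0=(1,-i,0,0)&&\text{if }N<\tfrac12.
\end{align*}
Since $u_0\cdot n=0$, this plane wave is an exact solution. Its potential vorticity $q$ is zero. Data within $Ca^3$ of $U_0(0)$ in $H^{s+1}$ satisfy \eqref{data} after rescaling, and their $Z^\eps_\ini$ converge. It is therefore enough to find such data whose solution leaves the unit ball of $H^{s+1}$ by a time $\tau_1\le Ca^{-1}|\log a|$.

\subsubsection*{The amplitude equations}

Let $\eta\in\mathbb R^3$ be the wave vector of a short-wave perturbation, and $A\in\mathbb R^4$ its amplitude, with velocity part $A_u$. Along the trajectories of $u_0$, they obey
\begin{equation}\label{bichar}
\dot\eta=-(\nabla u_0)^\top\eta,\qquad\dot A+\cJ A+(A_u\cdot\nabla)U_0\in\mathbb R(\eta,0),\qquad A_u\cdot\eta=0.
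\end{equation}
On the trajectory through the origin, $\nabla U_0=a\kappa\,\rho\otimes n$ with $\rho=\re(ir_0e^{-2i\nu\tau})$. In both cases $\nu$ lies strictly between $1$ and $N$. So there is a unit vector $\eta_0=(k,0,m)$ with
\[
N^2k^2+m^2=\nu^2,\qquad km\ne0.
\]
Since $\rho_u\cdot n=0$, the first equation in \eqref{bichar} has a solution $\eta=\eta_0+a\eta_1(\tau)n$, where $\eta_1$ contains only the frequencies $\pm2\nu$.

Apply to $A_u$ the rotation that takes $\eta/|\eta|$ to $\eta_0$ about their common normal. This turns $A$ into a vector $\alpha\in(\eta_0,0)^\perp$ of the same length, which solves
\[
\dot\alpha=\bigl(-\cJ_0+aC_1(\tau)+O(a^2)\bigr)\alpha.
\]
Here $\cJ_0$ is the compression of $\cJ$ to $(\eta_0,0)^\perp$. The coefficients are periodic, and $C_1$ contains only the frequencies $\pm2\nu$. The eigenvalues of $\cJ_0$ are $0$ and $\pm i\nu$, and
\[
\cJ_0r=i\nu r\qquad\text{for}\quad r=(m,\,-im/\nu,\,-k,\,iNk/\nu).
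\]
Over the period $\tau_*=2\pi/\nu$, the monodromy matrix is
\[
I+a\tau_*\bar C+O(a^2),\qquad\bar C=\avg{e^{\tau\cJ_0}C_1e^{-\tau\cJ_0}}.
\]
Comparing frequencies, we see that $\bar C$ annihilates $\ker\cJ_0$, and that $\bar Cr=c_*\bar r$ and $\bar C\bar r=\bar c_*r$ for some $c_*\in\mathbb C$. Its eigenvalues are $0$ and $\pm|c_*|$.

We claim that $c_*\ne0$. The energy identity for \eqref{bichar} gives
\[
\alpha\cdot C_1\alpha=-\kappa(\alpha_u\cdot n)(\alpha\cdot\rho).
\]
For $\alpha=\re(\zeta re^{-i\nu\tau})$ with $\zeta\in\mathbb C$, the mean of this expression is the quadratic form of $\bar C$ at $\re(\zeta r)$. It equals
\[
\tfrac\kappa4\re\bigl(i\zeta^2(r_u\cdot n)(r\cdot\bar r_0)\bigr).
\]
In both cases $(r_u\cdot n)(r\cdot\bar r_0)=-3km\ne0$, which proves the claim.

The monodromy matrix thus has a simple real eigenvalue $1+a\tau_*|c_*|+O(a^2)$. Hence \eqref{bichar} has a real solution with $|A(0)|=1$ and $|A(\tau_1)|\ge2a^{-4}$, for some $\tau_1\le Ca^{-1}|\log a|$.

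\subsubsection*{The nonlinear solution}

Fix a small $a$. Transport the phase $\varphi(0,\vec x)=\eta(0)\cdot\vec x$ by $u_0$, starting from a small ball around the origin. Let $g$ be a smooth function supported in this ball, with $\norm g{L^2}=1$. Solve \eqref{bichar} on each trajectory, with $\eta=\nabla\varphi$ and initial amplitude $g(\vec x)A(0)$. If the ball is small enough, then $\norm{A(\tau_1)}{L^2}\ge a^{-4}$, and $\frac12\le|\eta|\le2$ on the support of $A$ up to time $\tau_1$.

For large $\lambda$, let $V_\lambda$ be the field with velocity part
\[
\lambda^{-1}\crl\bigl(|\eta|^{-2}A_u\times\eta\,\sin\lambda\varphi\bigr)
\]
and buoyancy part $\Pi(A_\theta\cos\lambda\varphi)$. It is divergence free, has zero mean, and equals $A\cos\lambda\varphi+O(\lambda^{-1})$. By \eqref{bichar}, it solves the equations linearized at $U_0$ on $[0,\tau_1]$, up to an error $O(\lambda^{-1})$ in $L^2$.

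Let $U$ be the solution with data $U_0(0)+a^3\lambda^{-s-1}V_\lambda(0)$. For large $\lambda$, these data lie within $Ca^3$ of $U_0(0)$ in $H^{s+1}$. Suppose that, along a sequence $\lambda\to\infty$, the solution $U$ stays in the unit ball of $H^{s+1}$, and hence exists, up to time $\tau_1$. Put $V=U-U_0$. The $L^2$ energy estimate gives $\norm V{L^2}=O(\lambda^{-s-1})$. By interpolation, $V\to0$ in $H^s\cap W^{1,\infty}$. The quadratic term in the equation for $V$ is thus $o(\lambda^{-s-1})$ in $L^2$, and a second energy estimate gives
\[
a^{-3}\lambda^{s+1}V-V_\lambda\to0\qquad\text{in }L^\infty(0,\tau_1;L^2).
\]
Test this at time $\tau_1$ against $A\cos\lambda\varphi$, and integrate by parts $s+1$ times using the phase. The terms with at most $s$ derivatives on $V$ tend to zero. We obtain
\[
\tfrac12\norm{A(\tau_1)}{L^2}^2\le Ca^{-3}\norm{A(\tau_1)}{L^2}\,\limsup_{\lambda\to\infty}\norm{V(\tau_1)}{H^{s+1}},
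\]
with $C$ independent of $a$. Since $\norm V{H^{s+1}}\le2$, this gives $a^{-4}\le4Ca^{-3}$, which is false for small $a$. So $U$ leaves the unit ball by time $\tau_1$ when $\lambda$ is large. In the original variables, this is Theorem \ref{thm:sharp}(ii).

\end{document}
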